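\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\eps}{\varepsilon}

\title{Irreducible Relations among Unit Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent How many of the fractions $1,1/2,\ldots,1/N$ can occur in a signed sum that vanishes but has no vanishing nonempty proper subsum? We answer this question of Erd\H{o}s and Graham by proving that the maximum is
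\[
 N-\bigl(e^{-\gamma}+o(1)\bigr)\frac{N\log\log\log N}{\log\log N},
\]
where $\gamma$ is Euler's constant. The best earlier lower bound known to us is $(1-1/e+o(1))N$. Our construction ties all the negative terms together by congruences at a thin set of primes. The matching upper bound comes from a sharp estimate for sets of integers whose modular inverses have no zero subsum.
\end{abstract}

\section{Introduction}

Let $A$ be a nonempty finite set of positive integers, and give each $n\in A$ a sign $\eps_n\in\{-1,1\}$. We call this signed set an \emph{irreducible relation} if
\[
 \sum_{n\in A}\frac{\eps_n}{n}=0,
 \qquad
 \sum_{n\in A'}\frac{\eps_n}{n}\ne0
 \quad(\varnothing\ne A'\subsetneq A).
\]
An example is $1-\frac12-\frac13-\frac16=0$. Let $c(N)$ be the largest size of an irreducible relation with $A\subseteq\{1,\ldots,N\}$.

Erd\H{o}s and Graham asked for the size of $c(N)$ \cite[Section~4]{EG}; the question is Problem~319 in Bloom's list \cite{BloomWeb}. As recorded there, Adenwalla deduced $c(N)\ge(1-1/e+o(1))N$ from a theorem of Croot \cite{Croot01}, by subtracting $1$ from a long sum of distinct unit fractions equal to $1$. We show that almost every denominator can be used, and we find asymptotically how many must be left out.

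\begin{theorem}\label{thm:main}
As $N\to\infty$,
\[
 c(N)=N-\bigl(e^{-\gamma}+o(1)\bigr)\frac{N\log\log\log N}{\log\log N},
\]
where $\gamma$ is Euler's constant.
\end{theorem}

The closest earlier work deals with sums having only positive terms. Martin \cite{Martin} showed that the longest representation of $1$ with distinct denominators up to $N$ has $(1-1/e+o(1))N$ terms. Croot \cite{Croot01,Croot03}, Bloom \cite{Bloom}, and Liu and Sawhney \cite{LS} developed a Fourier method that represents a given rational by reciprocals from a dense set. That method is one of our tools, but it also explains the difficulty of the present problem. A dense set has so many reciprocal subsums that an unwanted cancellation is hard to avoid.

Our relations avoid it by reserving a set of primes for the negative terms. If these primes have reciprocal sum $\sigma$, the positive terms lose about $\sigma N$ denominators. In return, the negative terms can have reciprocal sum about $e^\gamma\sigma\log\log N$ while each of their nonempty proper subsums keeps a reserved prime in its denominator. The positive terms have reciprocal sum about $\log\log\log N$, so the two sides balance when
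\[
 e^\gamma\sigma\log\log N\sim\log\log\log N.
\]
For the upper bound we show that every sufficiently long relation has reserved prime powers, and that they cannot support a larger negative sum. Section~\ref{sec:lemmas} states the two estimates we need. Sections~\ref{sec:lower} and~\ref{sec:upper} derive the theorem from them, and Sections~\ref{sec:sieve}--\ref{sec:fourier} prove them.

For a set $A$ of positive integers we write $\R(A)=\sum_{n\in A}1/n$. Throughout, $N$ is large and
\[
 L=\log N,\qquad L_2=\log L,\qquad L_3=\log L_2,\qquad \Delta=L_3/L_2.
\]
The letters $p$ and $\ell$ denote primes, and $q$ denotes a prime power. We put $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. The notation $U\ll V$ means $U=O(V)$. Outside Section~\ref{sec:sieve}, implied constants and $o(1)$ terms may depend on the fixed parameters $\delta$ and $\eta$. We use Mertens' estimates and the prime number theorem freely.

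\section{Two estimates for reciprocal subsums}\label{sec:lemmas}

Put
\[
 H=\exp(L_2^3),\qquad S=N/H^3.
\]
Prime powers above $S$ are negligible for our purposes, since
\begin{equation}\label{eq:large}
 \sum_{S<q\le N}\frac1q\ll\frac{L_2^3}{L}=o\Bigl(\frac1{L_2}\Bigr).
\end{equation}
The first estimate produces a signed subsum with a prescribed value.

\begin{lemma}\label{lem:rep}
Fix $\delta>0$, and let $N$ be sufficiently large. Let $D\subseteq[N/L,N]$ be a set of at least $N/2$ integers, with least common multiple $Q$. Suppose that every prime power $q\mid Q$ is at most $S$ and divides at least $\delta N/q$ elements of $D$. If $\eps_n\in\{-1,1\}$ and $\theta_n\in[1/L,1/2]$ are such that
\[
 r=\sum_{n\in D}\frac{\eps_n\theta_n}{n}\in Q^{-1}\Z,
\]
then some nonempty proper subset $D'\subset D$ satisfies $\sum_{n\in D'}\eps_n/n=r$.
\end{lemma}

This is a signed form of the representation results in \cite{Bloom,LS}, and our proof follows the same plan. We include it in full because we need these exact hypotheses.

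The second estimate is the source of the constant in Theorem~\ref{thm:main}. When the modulus $d$ is understood, $\overline m$ denotes the inverse of $m$ modulo $d$. As usual, $\varphi$ is Euler's function.

\begin{lemma}\label{lem:mod}
Fix $\eta>0$, and let $N$ be sufficiently large. Let $1\le d\le N$, and let $M\subseteq[1,N]$ be a set of integers coprime to $d$ with
\[
 \R(M)\ge\Bigl(e^\gamma\frac{\varphi(d)}{d}+\eta\Bigr)L_2.
\]
Then some nonempty $M'\subseteq M$ satisfies
\[
 \sum_{m\in M'}\overline m\equiv0\pmod d,\qquad \R(M')\le1.
\]
\end{lemma}

In both lemmas, a large Fourier coefficient provides each of many denominators with a multiple in a short arithmetic progression. We show that these multiples are divisible by nearly all small primes, which forces them to coincide. In Lemma~\ref{lem:mod}, this gives one nonzero integer of size at most $N^2$ with many divisors in $M$. Such an integer has only $O(L)$ prime factors. The obstruction therefore comes essentially from integers composed of primes up to $L$, and their reciprocal sum is asymptotic to $e^\gamma L_2$.

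\section{Building a long relation}\label{sec:lower}

\subsection{The negative terms}

Let $\Lambda$ be the least common multiple of the positive integers up to $L/20$, and put
\[
 \rho=\sum_{m\mid\Lambda}\frac1m,\qquad
 s=\sum_{m\mid\Lambda}\frac\Lambda m=\rho\Lambda.
\]
If $p^{a}$ exactly divides $\Lambda$, with $a\ge1$, then $p^{-a-1}\le\min\{20/L,p^{-2}\}$. The sum of these quantities is $o(1)$, so
\begin{equation}\label{eq:rho}
 \rho=(1+o(1))\prod_{p\le L/20}\Bigl(1-\frac1p\Bigr)^{-1}
 =(e^\gamma+o(1))L_2,
 \qquad s=N^{1/20+o(1)}.
\end{equation}

Let $\cP=\{p_1,\ldots,p_k\}$ consist of the first $k$ primes above $N^{1/10}$, where $k$ is least such that $\sigma=\R(\cP)$ satisfies $\rho\sigma\ge L_3$. Then
\begin{equation}\label{eq:sigma}
 \rho\sigma=L_3+o(1),\qquad \sigma=(e^{-\gamma}+o(1))\Delta.
\end{equation}
Since $\sigma=o(1)$, all these primes are at most $N^{1/9}$. Also $k\ge3$. We read their indices modulo $k$.

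For each $i$, we choose an integer $n_i=p_ip_{i+1}m_i$ to link $p_i$ with $p_{i+1}$. We require that $m_i$ have no prime factor in $\cP$, and that
\begin{equation}\label{eq:link}
 p_{i+1}m_i\equiv\Lambda\pmod{p_i},\qquad
 -(s+1)p_im_i\equiv\Lambda\pmod{p_{i+1}}.
\end{equation}
These congruences define a reduced residue class modulo $p_ip_{i+1}$. Among its first $J=\lceil N^{1/5}\rceil$ positive members, at most
\[
 \sum_{p\in\cP}\Bigl(\frac Jp+1\Bigr)=J\sigma+k<J
\]
have a prime factor in $\cP$. Thus we can choose $m_i\le Jp_ip_{i+1}$, which gives $n_i\le N^{2/3}$.

Define
\[
 B=\{pm:p\in\cP,\ m\mid\Lambda\}\cup\{n_1,\ldots,n_k\}.
\]
The listed integers are distinct and at most $N^{2/3}$. The links have reciprocal sum at most $\sigma N^{-1/10}$, so
\begin{equation}\label{eq:RB}
 \R(B)=L_3+o(1).
\end{equation}
We claim that, for $B'\subseteq B$,
\begin{equation}\label{eq:rigid}
 \text{the denominator of $\R(B')$ has no prime factor in $\cP$}
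 \iff B'\in\{\varnothing,B\}.
\end{equation}

Fix $p=p_i$. No element of $B$ is divisible by $p^2$. Give each multiple $n\in B$ of $p$ the weight $w(n)\in\{1,\ldots,p-1\}$ congruent to $\Lambda\,\overline{n/p}$ modulo $p$. Reducing $p\Lambda\R(B')$ modulo $p$, we see that $p$ is absent from the denominator of $\R(B')$ exactly when
\[
 \sum_{n\in B',\ p\mid n}w(n)\equiv0\pmod p.
\]
By \eqref{eq:link}, the weights are
\[
 w(pm)=\Lambda/m\quad(m\mid\Lambda),\qquad
 w(n_i)=1,\qquad w(n_{i-1})=p-s-1.
\]
They are positive and add up to exactly $p$. The congruence therefore holds if and only if $B'$ contains all or none of the multiples of $p$ in $B$. Because $n_i$ is a multiple of both $p_i$ and $p_{i+1}$, the same alternative must hold for every $i$. This proves \eqref{eq:rigid}.

Using positive weights of small total to keep a prime in a denominator is an old device. It appears in the lower bound of Bleicher and Erd\H{o}s \cite{BE}, and in an example of Pomerance given in \cite{Bloom}. Here the links make the cancellations at different primes depend on one another.

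\subsection{The positive terms}

For an integer $T\le N$, let $D_T$ be the set of integers in $[T,N]$ with no prime factor in $\cP$ and no prime power divisor above $S$. The multiples of any $q$ in $[T,N]$ have reciprocal sum at most $(1+\log(N/T))/q$. By \eqref{eq:large} and \eqref{eq:sigma},
\[
 \R(D_T)=\log(N/T)+o(1)\qquad(N/(4L_2)\le T\le 2N/L_2).
\]
Choose the largest $T$ with $\R(D_T)\ge\R(B)+1/L_2$, and write $D=D_T$. In view of \eqref{eq:RB}, this $T$ lies in the range just displayed. Hence
\begin{equation}\label{eq:Dsize}
 |D|\ge N-\sigma N-O(N/L_2),\qquad
 r:=\R(D)-\R(B)\in[1/L_2,2/L_2].
\end{equation}

We check the hypotheses of Lemma~\ref{lem:rep}. Let $q\le S$ be a power of a prime $p\notin\cP$, and put $Z=N/q\ge H^3$. At least $Z/2-1$ integers $m\le Z$ are coprime to $p$. Only $o(Z)$ of them satisfy $qm<T$, have a prime factor in $\cP$, or have a prime power divisor above $S$. For all the others, $qm\in D$. So $q$ divides at least $N/(4q)$ elements of $D$.

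It follows that the prime power divisors of $Q=\lcm(D)$ are precisely these $q$. Since $B\subseteq[1,S]$, \eqref{eq:rigid} shows that $\R(B)\in Q^{-1}\Z$, and hence $r\in Q^{-1}\Z$. Apply Lemma~\ref{lem:rep} with $\delta=1/4$, all signs positive, and
\[
 \theta_n=\frac r{\R(D)}\in[1/L,1/2].
\]
We obtain $D'\subset D$ with $\R(D')=r$. Each of its elements contributes at least $1/N$, so $|D'|\le2N/L_2$.

Give positive signs to $P=D\setminus D'$ and negative signs to $B$. These sets are disjoint, and $\R(P)=\R(B)$. Suppose that $P'\subseteq P$ and $B'\subseteq B$ satisfy $\R(P')=\R(B')$. No prime of $\cP$ divides an element of $P$, so \eqref{eq:rigid} gives $B'=\varnothing$ or $B'=B$. Then $P'=\varnothing$ or $P'=P$, respectively. The relation is therefore irreducible, and \eqref{eq:sigma} and \eqref{eq:Dsize} give
\begin{equation}\label{eq:lower}
 c(N)\ge|P|\ge N-(e^{-\gamma}+o(1))\Delta N.
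\end{equation}

\section{Bounding the length of a relation}\label{sec:upper}

Fix $0<\delta\le1/20$, and let $A\subseteq[1,N]$ be an irreducible relation. Since $e^{-\gamma}<1$, we may assume that
\begin{equation}\label{eq:long}
 |A|\ge(1-\Delta)N.
\end{equation}

\subsection{Removing sparse prime powers}

Begin with the set $D$ of elements of $A$ that are at least $N/L$ and have no prime power divisor above $S$. By \eqref{eq:large}, this omits $o(N/L_2)$ elements. As long as some unmarked prime power $q\le S$ divides fewer than $\delta N/q$ elements of the current set $D$, mark $q$ and delete its multiples from $D$. We mark $q$ even if there is nothing to delete.

At any stage, take the least marked power of each prime that has one, and let $\sigma$ be the sum of the reciprocals of these powers. The reciprocals of all marked powers add up to at most $2\sigma$, so at most $2\delta\sigma N$ elements have been deleted. The least marked powers are pairwise coprime, there are at most $S$ of them, and none divides an element of $D$. Two steps of inclusion--exclusion give
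\[
 |A|-2\delta\sigma N-o(N/L_2)\le|D|
 \le N-\Bigl(\sigma-\frac{\sigma^2}2\Bigr)N+S.
\]
Consequently,
\begin{equation}\label{eq:cost}
 \sigma\Bigl(1-2\delta-\frac\sigma2\Bigr)
 \le\frac{N-|A|}{N}+o\Bigl(\frac1{L_2}\Bigr).
\end{equation}
If $\sigma\le1$, then \eqref{eq:long} and \eqref{eq:cost} imply $\sigma\le3\Delta$. Initially $\sigma=0$, and one step increases it by at most $1/2$. Thus $\sigma\le3\Delta$ throughout the process.

From now on, $D$ and $\sigma$ have their final values. We have $|D|\ge(1-2\Delta)N$, and $D$ satisfies the hypotheses of Lemma~\ref{lem:rep}. Comparing $D$ with the largest $|D|$ integers up to $N$, and with the whole interval $[N/L,N]$, we get
\begin{equation}\label{eq:RD}
 (1-o(1))L_3\le\R(D)\le L_2+1.
\end{equation}
Let $Q=\lcm(D)$, and let $q_p$ be the least power of $p$ that does not divide $Q$. A prime power $q\le S$ divides $Q$ exactly when it is unmarked. So \eqref{eq:large} gives
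\begin{equation}\label{eq:star}
 \sigma^*:=\sum_{q_p\le N}\frac1{q_p}=\sigma+o\Bigl(\frac1{L_2}\Bigr).
\end{equation}

\subsection{Subsums of the negative terms}

Write $A^\pm$ and $D^\pm$ for the parts of $A$ and $D$ with each sign. After reversing all signs if necessary, we have $\R(D^+)\ge\R(D^-)$. We claim that no set $F\subseteq A^-\setminus D$, empty or not, satisfies
\begin{equation}\label{eq:forbidden}
 \R(F)\in Q^{-1}\Z,\qquad \R(F)\le2,\qquad \R(F)+\R(D^-)\ge1.
\end{equation}
Given such a set, put
\[
 \theta_n=\frac14\quad(n\in D^-),\qquad
 \theta_n=\frac{\R(F)+\R(D^-)/4}{\R(D^+)}\quad(n\in D^+).
\]
By \eqref{eq:RD}, the second value lies between $1/(4L_2+4)$ and $1/4+o(1)$. Moreover, $\sum_{n\in D}\eps_n\theta_n/n=\R(F)$. Lemma~\ref{lem:rep} gives a nonempty proper subset $D'\subset D$ with signed sum $\R(F)$. Then $D'\cup F$ is a nonempty proper subset of $A$ with signed sum zero, which is impossible. This proves the claim.

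Taking $F=\varnothing$ shows that $\R(D^-)<1$. Since $A$ is a relation, it follows that
\begin{equation}\label{eq:needed}
 \R(A^-)=\R(A^+)\ge\R(D^+)\ge(1-o(1))L_3.
\end{equation}

We now bound $\R(A^-)$ from above. Call a nonempty set $F\subseteq A^-\setminus D$ a \emph{block} if $\R(F)\in Q^{-1}\Z$ and $\R(F)\le1$. Remove a maximal family of disjoint blocks from $A^-\setminus D$, and call the remainder $E$. The removed elements have reciprocal sum less than $1$. Otherwise some union of blocks would have reciprocal sum in $[1,2]$ and would satisfy \eqref{eq:forbidden}. Therefore
\begin{equation}\label{eq:E}
 \R(A^-)\le2+\R(E),
\end{equation}
and $E$ contains no block.

Write each $n\in E$ as $n=dm$, where $d$ is the product of the prime powers that exactly divide $n$ and do not divide $Q$. Then $\gcd(d,m)=1$ and $m\mid Q$. We have $d>1$, since otherwise $\{n\}$ would be a block. Let $M_d$ be the set of cofactors $m$ that occur with a given $d$.

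Suppose that a nonempty $M'\subseteq M_d$ satisfies the conclusion of Lemma~\ref{lem:mod}. Its least common multiple $Q'$ divides $Q$ and is coprime to $d$, and
\[
 Q'\R(M')=\sum_{m\in M'}\frac{Q'}m
 \equiv Q'\sum_{m\in M'}\overline m\equiv0\pmod d.
\]
Thus $\R(M')/d\in Q^{-1}\Z$, and $\{dm:m\in M'\}$ is a block in $E$. As there is no such block, Lemma~\ref{lem:mod} with $\eta=\delta$ gives
\[
 \R(M_d)<\Bigl(e^\gamma\frac{\varphi(d)}d+\delta\Bigr)L_2.
\]
If $p\mid d$, then $q_p\mid d$. Summing over the values of $d$ that occur, we obtain
\[
 \sum_d\frac{\varphi(d)}{d^2}\le\prod_{q_p\le N}\Bigl(1+\frac1{q_p}\Bigr)-1,
 \qquad
 \sum_d\frac1d\le\prod_{q_p\le N}\Bigl(1+\frac2{q_p}\Bigr)-1.
\]
Since $\sigma^*=o(1)$, these bounds yield
\begin{equation}\label{eq:available}
 \R(E)=\sum_d\frac{\R(M_d)}d\le(e^\gamma+2\delta+o(1))\,\sigma^*L_2.
\end{equation}

\subsection{Deduction of the theorem}

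By \eqref{eq:star}, \eqref{eq:needed}, \eqref{eq:E} and \eqref{eq:available},
\[
 \sigma\ge\Bigl(\frac1{e^\gamma+2\delta}-o(1)\Bigr)\Delta.
\]
Inserting this in \eqref{eq:cost} gives
\[
 N-|A|\ge\Bigl(\frac{1-2\delta}{e^\gamma+2\delta}-o(1)\Bigr)\Delta N.
\]
As $\delta$ can be arbitrarily small, this matches \eqref{eq:lower}. Theorem~\ref{thm:main} now rests on Lemmas~\ref{lem:rep} and~\ref{lem:mod}.

\section{Multiples with many small prime factors}\label{sec:sieve}

All implied constants in this section are absolute. We use the standard upper bound sieve \cite[Theorem~2.2]{HR}: if $G$ is a set of primes not exceeding $Y\ge1$, then
\begin{equation}\label{eq:sieve}
 \#\{n\le Y:\text{no prime in $G$ divides $n$}\}\ll Ye^{-\R(G)}.
\end{equation}
We also note that, for large $t$ and every integer $j$ with $0<|j|\le t$,
\begin{equation}\label{eq:omega}
 \#\{p:p\mid j\}\le\tfrac32\log t,\qquad
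 \sum_{p\mid j}\frac1p\le\log\log\log t+O(1).
\end{equation}
The second bound follows from the first by treating the primes up to $\log t$ separately.

The next lemma serves in both Fourier arguments. Passing to a large common divisor, and then comparing multiples through their small prime factors, is a technique from \cite{Croot03,Bloom,LS}.

\begin{lemma}\label{lem:small}
Let $C\ge2$, $z\ge e^C$ and $Z\ge z^{C+2}$. Let $M$ be a set of positive integers up to $Z$, and for each $m\in M$ let $x_m$ be a multiple of $m$. Suppose that $x_m=x_{m'}$ whenever
\begin{equation}\label{eq:related}
 \frac mv=\frac{m'}{v'}\quad\text{for some positive integers }v,v'\le z^C.
\end{equation}
Then all but $O(Z/C)$ elements $m\in M$ satisfy
\begin{equation}\label{eq:rich}
 \sum_{p\le z,\ p\nmid x_m}\frac1p\le C.
\end{equation}
\end{lemma}

\begin{proof}
Write each $m\le Z$ as $m=uv$, where the prime factors of $u$ exceed $z$ and those of $v$ do not. Since
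\[
 \sum_{m\le Z}\log v\le Z\sum_{p\le z}\frac{\log p}{p-1}\ll Z\log z,
\]
only $O(Z/C)$ integers $m$ have $v>z^C$. Discard these, together with the integers $m<Z/z$. The remaining ones have $u\ge Z/z^{C+1}\ge z$.

For $t\ge z$, \eqref{eq:sieve} shows that there are $O(t/\log z)$ possible values $u\le t$. By partial summation,
\begin{equation}\label{eq:rough}
 \sum_{Z/z^b\le u\le Z}\frac1u\ll b+\frac1{\log z}
 \qquad(0<b\le C+1).
\end{equation}
Each $u$ belongs to at most $Z/u$ integers $m$. Taking $b=1/C$, we may therefore discard the $O(Z/C)$ integers with $u\ge Z/z^{1/C}$.

Fix one of the remaining values of $u$. By hypothesis, all remaining $m\in M$ with this $u$ have the same value $x_m=x$. Suppose that \eqref{eq:rich} fails for $x$, and let $G$ be the set of primes $p\le z^{1/C}$ that do not divide $x$. Then $\R(G)\ge C-\log C-O(1)$. For each of these $m$, the factor $v$ divides $x$ and so has no prime factor in $G$. As $Z/u>z^{1/C}$, \eqref{eq:sieve} leaves only $O(Ce^{-C}Z/u)$ choices for $v$. Summing over $u$ by \eqref{eq:rough}, with $b=C+1$, gives $O(C^2e^{-C}Z)=O(Z/C)$ further exceptions.
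\end{proof}

\section{Proof of the modular estimate}\label{sec:modular}

We prove Lemma~\ref{lem:mod}. If $d=1$, any single element of $M$ will do. Assume that $d\ge2$ and, as we may, that $\eta\le1$.

\subsection{A criterion for a zero subsum}

Let $W$ be a finite set of positive integers coprime to $d$. We claim that if
\begin{equation}\label{eq:criterion}
 \sum_{m\in W}\Bigl\|\frac{a\overline m}d\Bigr\|^2\ge L
 \qquad(1\le a<d),
\end{equation}
then the inverses of some nonempty subset of $W$ add up to $0$ modulo $d$. Including the empty set, the number of subsets with this property is
\[
 \frac{2^{|W|}}d\sum_{a=0}^{d-1}\prod_{m\in W}\frac{1+e(a\overline m/d)}2.
\]
Since $|\cos\pi t|\le\exp(-2\|t\|^2)$, each product with $a\ne0$ has modulus at most $N^{-2}$. The count is thus at least $2^{|W|}/(2d)$. This exceeds $1$, because \eqref{eq:criterion} forces $|W|\ge4L$.

To verify \eqref{eq:criterion}, we turn small values of $\|a\overline m/d\|$ into divisibility. Given $1\le a<d$, let $r_m$ be a residue of $a\overline m$ modulo $d$ of least absolute value, and put $x_m=mr_m$. Then
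\begin{equation}\label{eq:xm}
 m\mid x_m,\qquad x_m\equiv a\pmod d,\qquad
 0<|x_m|=md\,\Bigl\|\frac{a\overline m}d\Bigr\|.
\end{equation}
In particular, $|x_m|\le N^2$ when $m\le N$.

\subsection{Integers with a large prime factor}

Suppose first that the elements of $M$ with a prime factor above $L^{12}$ have reciprocal sum at least $1$. Write each as $b\ell$, where $\ell$ is its largest prime factor. We have $\sum_{b\le N}1/b\le2L$, and $(L^{12},N]$ is covered by at most $2L$ intervals $(Y,2Y]$ with $Y\ge L^{12}$. So there are $b$ and $Y$ for which
\[
 W=\{\ell\in(Y,2Y]:b\ell\in M\}
\]
satisfies $\R(W)\ge1/(4L^2)$. Hence $|W|\ge Y/(4L^2)$.

We bound the number of primes with a small phase by multiplying the number of possible multiples by the number of prime divisors of each. This is a modular version of the divisor count used by Korsky \cite[Section~5.2]{Korsky}. Fix $a$. If $\|a\overline\ell/d\|\le L^{-4}$, then \eqref{eq:xm} confines $x_\ell$ to a set of at most $4YL^{-4}+1\le5YL^{-4}$ nonzero integers. By \eqref{eq:omega}, each value $x_\ell$ has at most $3L$ prime factors. There are therefore at most $15Y/L^3\le|W|/2$ such primes $\ell\in W$, and
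\[
 \sum_{\ell\in W}\Bigl\|\frac{a\overline\ell}d\Bigr\|^2
 \ge\frac{Y}{8L^{10}}\ge L.
\]
The criterion gives a nonempty $W'\subseteq W$ whose inverses add up to $0$ modulo $d$. Since $b$ is coprime to $d$ and $\R(W)\le1$, we can take $M'=\{b\ell:\ell\in W'\}$.

\subsection{The remaining integers}

Now suppose that the elements of $M$ with a prime factor above $L^{12}$ have reciprocal sum less than $1$. Put
\[
 \kappa=\eta/8,\qquad y=L^{1+\kappa}.
\]

\paragraph{Finding a dense set.}
The primes $p>y$ dividing $d$ have reciprocal sum at most $2L/y=o(1)$. Hence the elements of $M$ with no prime factor above $y$ have reciprocal sum at most
\[
 \prod_{p\le y,\ p\nmid d}\Bigl(1-\frac1p\Bigr)^{-1}
 =(e^\gamma+o(1))\frac{\varphi(d)}d\log y
 \le\Bigl(e^\gamma\frac{\varphi(d)}d+\frac\eta4+o(1)\Bigr)L_2.
\]
Next, summing over all $m$ with no prime factor above $L^{12}$, we have
\[
 \sum_m\frac{\log m}m
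 =\prod_{p\le L^{12}}\Bigl(1-\frac1p\Bigr)^{-1}
  \sum_{p\le L^{12}}\frac{\log p}{p-1}\ll L_2^2.
\]
For a sufficiently large constant $C_1=C_1(\eta)$, those $m$ exceeding $L^{C_1}$ thus have reciprocal sum at most $\eta L_2/4$.

It follows that the elements of $M$ that are at most $L^{C_1}$ and have a prime factor above $y$ have reciprocal sum at least $\eta L_2/3$. They are covered by at most $2C_1L_2$ intervals $(Y,2Y]$ with $y\le Y\le L^{C_1}$. In one such interval they form a set $W$ with
\begin{equation}\label{eq:dense}
 |W|\ge\beta Y,\qquad \beta=\frac\eta{6C_1}.
\end{equation}
As $\R(W)\le1$, it is enough to prove \eqref{eq:criterion} for this set. Suppose that it fails for some $a$. Then at most $L^{1+2\kappa/3}=o(Y)$ elements of $W$ have $\|a\overline m/d\|>L^{-\kappa/3}$. The others form a set $W_1$ with $|W_1|\ge\beta Y/2$.

\paragraph{Finding a common multiple.}
We apply Lemma~\ref{lem:small} to $W_1$ and the integers $x_m$ in \eqref{eq:xm}. Take $Z=2Y$, choose the constant $C=C(\eta)$ so large that the lemma allows at most $\beta Y/4$ exceptions, and put $z=L^{\kappa/(4C)}$. For large $N$ we have $z\ge e^C$ and $Z\ge z^{C+2}$.

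If $m,m'\in W_1$ satisfy \eqref{eq:related}, then $m'v=mv'$, and so $vr_m\equiv v'r_{m'}\pmod d$. Both sides have absolute value at most $L^{\kappa/4-\kappa/3}d<d/2$. They are therefore equal, and multiplication by $m/v=m'/v'$ gives $x_m=x_{m'}$. The lemma now provides a set $W_2\subseteq W_1$ of at least $\beta Y/4$ elements satisfying \eqref{eq:rich}.

Let $m,m'\in W_2$. By \eqref{eq:xm}, we have $x_m-x_{m'}=jd$ for an integer $j$ with $|j|\le4YL^{-\kappa/3}\le L^{C_1}$. Every element of $W$ is coprime to $d$, so \eqref{eq:sieve} and \eqref{eq:dense} give
\[
 \sum_{p\le z,\ p\mid d}\frac1p=O(1).
\]
A prime that divides $x_m$ and $x_{m'}$ but not $d$ must divide $j$. Using \eqref{eq:rich} for both $m$ and $m'$, we deduce that
\[
 \sum_{p\le z,\ p\mid j}\frac1p\ge\log\log z-O(1)=L_3-O(1).
\]
If $j\ne0$, then \eqref{eq:omega} bounds the left side by $\log L_3+O(1)$. Hence $j=0$, and all elements of $W_2$ divide a single integer $x$ with $0<|x|\le N^2$.

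\paragraph{Counting its divisors.}
Each element of $W_2$ has a prime factor above $y$. This prime is one of the at most $3L$ prime factors of $x$, and it has at most $2Y/y$ multiples up to $2Y$. Thus
\[
 \frac{\beta Y}4\le|W_2|\le\frac{6LY}{y}=6L^{-\kappa}Y,
\]
which is false for large $N$. This establishes \eqref{eq:criterion} and completes the proof of Lemma~\ref{lem:mod}.

\section{Proof of the representation lemma}\label{sec:fourier}

\subsection{A random signed subsum}

Let $D$, $Q$ and $r$ be as in Lemma~\ref{lem:rep}. Choose independent variables $\xi_n\in\{0,1\}$ with $\Prob(\xi_n=1)=\theta_n$, and put
\[
 X=\sum_{n\in D}\frac{\eps_n\xi_n}n,\qquad
 \psi(h)=\E\bigl[e(h(X-r))\bigr].
\]
Then $\E[X]=r$. Since $X-r$ always lies in $Q^{-1}\Z$,
\begin{equation}\label{eq:inversion}
 \Prob(X-r\in\Z)=\frac1Q\sum_{-Q/2<h\le Q/2}\psi(h).
\end{equation}
For $1/L\le\theta\le1/2$, we have
\[
 |1-\theta+\theta e(t)|^2=1-4\theta(1-\theta)\sin^2\pi t
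 \le1-\frac{8\|t\|^2}L.
\]
Multiplying over $D$ gives
\begin{equation}\label{eq:decay}
 |\psi(h)|\le\exp\Bigl(-\frac4L\sum_{n\in D}\Bigl\|\frac hn\Bigr\|^2\Bigr).
\end{equation}

\subsection{Fourier estimates}

\paragraph{Small frequencies.}
For $|h|\le N^{3/5}$, the factor of $\psi(h)$ belonging to $n$ is
\[
 \E\Bigl[e\Bigl(\frac{h\eps_n(\xi_n-\theta_n)}n\Bigr)\Bigr]
 =1-\frac{2\pi^2\theta_n(1-\theta_n)h^2}{n^2}+O\Bigl(\frac{|h|^3}{n^3}\Bigr).
\]
Since $|h|/n\le LN^{-2/5}$, this factor has argument $O(L^3N^{-6/5})$. The product of at most $N$ such factors has argument $o(1)$, so $\Re\psi(h)\ge0$. Also $\psi(0)=1$.

If $N^{3/5}<|h|\le N/(2L)$, then $\|h/n\|\ge N^{-2/5}$ for every $n\in D$. By \eqref{eq:decay}, we have $|\psi(h)|\le\exp(-2N^{1/5}/L)$. These frequencies contribute $o(1)$ to the sum in \eqref{eq:inversion}.

\paragraph{Large frequencies.}
Fix $h$ with $N/(2L)<|h|\le Q/2$, and put $K=N/H$. Call $n\in D$ \emph{near} if it has a multiple in $[h-K,h+K]$, and \emph{far} otherwise. A far element satisfies $\|h/n\|>1/H$. Among the prime powers $q$ that exactly divide $Q$, call $q$ \emph{exceptional} if it divides at least $\delta N/(2q)$ far elements. Let $k$ be the number of exceptional prime powers.

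Each of them divides at least $\delta H^3/2$ far elements, and no element is counted more than $2L$ times. So there are at least $k\delta H^3/(4L)$ far elements, and \eqref{eq:decay} gives
\begin{equation}\label{eq:minor}
 |\psi(h)|\le\exp(-k\delta H/L^2)\le N^{-5k}.
\end{equation}

We claim that one integer $x\in[h-K,h+K]$ is divisible by all the nonexceptional prime powers. If there are none, take $x=h$. Otherwise, fix one such $q$, and put
\[
 Z=N/q,\qquad M=\{m\le Z:qm\in D\text{ is near}\}.
\]
Then $|M|\ge\delta Z/2$. For $m\in M$, let $x_m$ be a multiple of $qm$ in $[h-K,h+K]$. Choose the constant $C=C(\delta)$ so that Lemma~\ref{lem:small} allows at most $\delta Z/4$ exceptions, and take $z=\exp(L_2^2)$. For large $N$, we have $z\ge e^C$ and $Z\ge H^3\ge z^{C+2}$. If $m,m'\in M$ satisfy \eqref{eq:related}, then
\[
 \gcd(qm,qm')\ge\frac{qm}{z^C}\ge\frac N{Lz^C}>2K.
\]
This common divisor divides $x_m-x_{m'}$, so $x_m=x_{m'}$. The lemma therefore gives a multiple $x(q)$ of $q$ in $[h-K,h+K]$ that satisfies \eqref{eq:rich}.

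For two nonexceptional prime powers $q$ and $q'$, the primes up to $z$ dividing $x(q)-x(q')$ have reciprocal sum at least
\[
 \log\log z-O(1)=2L_3-O(1).
\]
The difference has absolute value at most $N$, so it vanishes by \eqref{eq:omega}. This proves the claim.

Since $Q\ge N/L>2K$ and $|h|>K$, we have $0<|x|<Q$. In particular $Q\nmid x$, and so $k\ge1$. We can now count the frequencies with a given $k$. There are at most $N^k$ choices for the set of exceptional prime powers. Once it is fixed, $x$ is a multiple of a specified integer of size at least $Q/N^k$, which leaves at most $2N^k$ choices for $x$. Each $x$ allows at most $2K+1\le N$ values of $h$. By \eqref{eq:minor},
\[
 \sum_{N/(2L)<|h|\le Q/2}|\psi(h)|
 \le\sum_{k\ge1}2N^{2k+1}N^{-5k}=o(1).
\]

\subsection{A nontrivial subsum with the required value}

Taking real parts in \eqref{eq:inversion} and combining the three ranges, we find that
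\[
 \Prob(X-r\in\Z)\ge\frac1{2Q}\ge\frac12e^{-2S}.
\]
The last inequality holds because every prime power dividing $Q$ is at most $S$.

Hoeffding's inequality \cite{Hoeffding} states that a sum of independent variables, with ranges of lengths $a_n$, differs from its mean by at least $t$ with probability at most $2\exp(-2t^2/\sum a_n^2)$. Here $\sum_{n\in D}n^{-2}\le L^2/N$, so
\[
 \Prob(|X-r|\ge1)\le2\exp(-2N/L^2).
\]
The probability that all the $\xi_n$ are equal is at most $2(1-1/L)^{N/2}$. Since $S=N/H^3$, both probabilities are $o(e^{-2S})$. Hence there is an outcome in which $X=r$ and the $\xi_n$ are not all equal. The set $D'=\{n\in D:\xi_n=1\}$ has the properties required in Lemma~\ref{lem:rep}, and the proof of Theorem~\ref{thm:main} is complete.

\end{document}
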